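\documentclass[11pt]{amsart}

\usepackage{amssymb}

\title{The Lawrence construction and negative entries in the $g$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\e}{{\epsilon}}
\newcommand{\A}{{\mathcal A}}
\renewcommand{\L}{{\mathcal L}}

\begin{document}

\begin{abstract}
We disprove the conjecture of Streltsova and Wagner that the small
$g$-matrix of a vector configuration is nonnegative. The counterexamples
are simplicial $d$-polytopes with $d+4$ vertices. The partial sums along
columns, on the other hand, are nonnegative in every rank.
\end{abstract}

\maketitle

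\section{Introduction}

In this note we combine Alexander duality with the Lawrence construction
to disprove a conjectured extension of the Generalized Lower Bound Theorem
from polytopes to levels in arrangements.

Let $V=(v_1,\dots,v_n)$ be a configuration of vectors in $\reals^r$, of
\emph{rank} $r$ and \emph{corank} $m=n-r\ge1$. We always assume general
position: any $r$ of the vectors are independent. The hyperplanes
$v_i^\perp$ cut the unit sphere into faces. The \emph{level} of a point $p$,
or of the face containing it, is the number of $i$ with
$\langle v_i,p\rangle<0$. Let $f_{s,t}(V)$ count the faces of codimension
$s$ and level $t$, and put $f_V(z,y)=\sum f_{s,t}(V)z^sy^t$. Streltsova and
Wagner \cite{SW2} showed that, for any two such configurations with the same
$n$ and $r$,
\begin{equation}
\label{eq:def}
f_W(z,y)-f_V(z,y)\quad=\quad
\sum_{j=0}^r\sum_{k=0}^m g_{j,k}(V\to W)\,(z+y)^j(1+z)^{r-j}y^k
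\end{equation}
for unique integers $g_{j,k}$, and that
$g_{j,k}=-g_{r-j,k}=-g_{j,m-k}$. The \emph{$g$-matrix} of $V$ is
$g(V)=g(V_0\to V)$. Here $V_0$ is the Gale dual of a cyclic polytope; it
has no faces of level less than $m/2$. The entries with $2j<r$ and $2k<m$
form the \emph{small} $g$-matrix.

\begin{conjecture}[Streltsova and Wagner {\cite[\S 1.3]{SW1}}]
The small $g$-matrix of every vector configuration is nonnegative.
\end{conjecture}

A set $P$ of points in general position in $\reals^d$ is regarded as a
configuration of rank $d+1$. Write $g_j(P)$ for the usual $g$-numbers of
its convex hull. We shall see that, for $m\ge3$, the first two columns of
the $g$-matrix are
\begin{equation}
\label{eq:columns}
g_{j,0}(P)=g_j(P),\qquad\quad
g_{j,1}(P)=\sum_{p\in P}g_j(P\backslash p)\,-\,m\,g_j(P).
\end{equation}
The first formula holds for all $m$. Thus the case $k=0$ of the conjecture,
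which is the only case when $m\le2$, is the Generalized Lower Bound Theorem
\cite{Stanley}. The case $r=3$ is the main result of \cite{SW1}. We show
that the conjecture fails in the first corank where it says something new:

\begin{theorem}
\label{thm1}
For every $N\ge8$ there is a simplicial polytope of dimension $2j=28N+12$
whose vertex set $P$ consists of $2j+4$ points in general position and
satisfies
\[
g_{j,1}(P)\quad\le\quad-\tfrac32N^2+11N+4\quad<\quad0 .
\]
\end{theorem}

The first of these examples has $240$ vertices in dimension $236$.
Corollary \ref{cor:columns} derives from it counterexamples in every corank
$m\ge3$ and in every column $k\ge1$. For $m=3$ and $j$ in the middle, we
also find the constant which has to replace the conjectured $3$:

\begin{theorem}
\label{thm2}
Every set $P$ of $2j+4$ points in general position in $\reals^{2j}$
satisfies
\[
\sum_{p\in P}g_j(P\backslash p)\quad\ge\quad 2\,g_j(P).
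\]
No constant larger than $2$ works for all $j$.
\end{theorem}

What survives in arbitrary rank is the following. Let $C$ be the vertex set
of a cyclic polytope with the same $n$ and $r$ as $V$, and put
$f_{s,\le k}=\sum_{t\le k}f_{s,t}$.

\begin{theorem}
\label{thm3}
For every vector configuration $V$ in general position:
\begin{itemize}
\item[(1)] $g_{0,k}(V)+\dots+g_{j,k}(V)\ge0$ for all $j$ and all $k<m/2$,
\item[(2)] $\sum_{t\le k}f_{s,\le t}(V)\le\sum_{t\le k}f_{s,\le t}(C)$ for
all $s$ and $k$.
\end{itemize}
\end{theorem}

Our starting point is the theorem of Santos and Sturmfels \cite{SS} that
oriented matroid duality is Alexander duality for nerves of half-spaces.
In Section \ref{sec2} we read the $g$-matrix off the nerve, so that
duality transposes it. In Section \ref{sec3} this turns the two numbers
in (\ref{eq:columns}) into counts of halving planes in $\reals^3$.
Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec4}, by
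perturbing the Gale diagram of a Lawrence polytope. Section \ref{sec5}
contains the proof of Theorem \ref{thm3}.

The conjecture was proposed as a route to the generalized upper bound
conjecture of Eckhoff \cite{Eckhoff}, Linhart \cite{Linhart} and Welzl
\cite{Welzl}, which asserts that $f_{s,\le k}(V)\le f_{s,\le k}(C)$ for
$k<m/2$. Wagner \cite{Wagner} proved that bound for vertices up to a factor
of $4$; see \cite{SW1} for the known exact cases and \cite{HNS} for
consequences on crossing numbers. We do not settle that older conjecture.
Theorem \ref{thm1} closes the proposed route, and part (2) of
Theorem \ref{thm3} proves the conjectured bound after one more summation.

\section{The $g$-Matrix and Alexander Duality}
\label{sec2}

Let $T$ and $S$ be disjoint subsets of $[n]=\{1,\dots,n\}$. Call the pair
$(T,S)$ \emph{feasible} for $V$ if the cone
\[
K(T,S)\quad=\quad\{\,p\in\reals^r\,:\,\langle v_i,p\rangle=0
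\text{ for } i\in T,\ \ \langle v_i,p\rangle\ge0\text{ for } i\notin S\,\}
\]
is nonzero. By general position, it then contains a nonzero point at which
the inequalities indexed by $R=[n]\backslash(T\cup S)$ are all strict.
We define
\[
F_V(x,y)\quad=\quad(1-x)^r(1-y)^m\sum_{(T,S)\text{ feasible}}
\xi^{|T|}\eta^{|S|},
\]
where $\xi=x/(1-x)$ and $\eta=y/(1-y)$ throughout the paper. Summing over
sets $S$ of discarded constraints is a device which goes back to Clarkson
and Shor \cite{CS}.

\begin{lemma}
\label{lem:F}
The power series
\[
F_V(x,y)\,-\,\Bigl(\frac{1-x}{1-y}\Bigr)^r f_V\Bigl(\frac{x-y}{1-x},\,y\Bigr)
\]
depends only on $n$ and $r$, and is divisible by $y^{m+1}$. Consequently
$F_W-F_V=\sum g_{j,k}(V\to W)x^jy^k$, and $g_{j,k}(V)$ is the coefficient
of $x^jy^k$ in $F_V$ whenever $k<m/2$.
\end{lemma}

\begin{proof}
For a face $X$ let $X^0$, $X^+$ and $X^-$ be the sets of indices on which it
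is zero, positive and negative. Given $(T,S)$, let $\chi(T,S)$ be the sum
of $(-1)^{|X^0\backslash T|}$ over the faces with $T\subseteq X^0$ and
$R\subseteq X^+$. If $R\ne\emptyset$, the union of these faces is an open
ball of dimension $r-1-|T|$ when $(T,S)$ is feasible, and is empty
otherwise. So $\chi(T,S)$ is $1$ or $0$ accordingly. If $R=\emptyset$, then
$\chi(T,S)$ and the indicator of feasibility depend only on $|T|$, and both
vanish unless $|S|\ge m+1$. Exchanging the order of summation gives
\[
\sum_{T,S}\chi(T,S)\,\xi^{|T|}\eta^{|S|}
=\sum_X(\xi-\eta)^{|X^0|}\eta^{|X^-|}(1+\eta)^{|X^+|}
=\frac{f_V(z,y)}{(1-y)^{n}},
\]
with $z=(x-y)/(1-x)$. This proves the first assertion. The second follows
from (\ref{eq:def}), since $1+z=(1-y)/(1-x)$ and $z+y=x(1+z)$. Finally,
$V_0$ has no feasible pair with $|S|<m/2$.
\end{proof}

For a point set $P$ and a fixed $S$ with $|S|\le m$, the feasible pairs
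$(T,S)$ correspond to the proper faces $T$ of the convex hull of
$P\backslash S$. The sum of $(1-x)^r\xi^{|T|}$ over them is $1-x$ times the
$h$-polynomial of that polytope. Taking the coefficients of $y^0$ and $y^1$
in $F_P$ gives (\ref{eq:columns}).

Feasible pairs are faces in the nerve of the $2n$ closed hemispheres of the
arrangement: $(T,S)$ stands for the positive hemispheres not indexed by $S$
together with the negative ones indexed by $T$. The complement of this set
of hemispheres is the antipode of the set given by $(S,T)$. The next
statement is therefore the spherical form of \cite[Theorem 1]{SS}.
An equivalent relation between $f_V$ and $f_{V^*}$ appears in \cite{SW2}.

\begin{proposition}
\label{prop:duality}
Let $V^*\subset\reals^m$ be the Gale dual of $V$. Unless $|T|=r$ and
$|S|=m$, either $(T,S)$ is feasible for $V$ or $(S,T)$ is feasible for
$V^*$, but not both. Moreover,
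\begin{equation}
\label{eq:duality}
F_V(x,y)+F_{V^*}(y,x)\quad=\quad
\frac{(1-xy)^n}{(1-x)^m(1-y)^r}\,-\,\binom nr x^ry^m .
\end{equation}
\end{proposition}

\begin{proof}
Suppose $R\ne\emptyset$. By Farkas' lemma, there is no point which is zero
on $T$ and positive on $R$ if and only if some linear dependence of $V$ is
zero on $S$, nonnegative on $R$ and not identically zero on $R$. The latter
is the feasibility of $(S,T)$ for $V^*$. If $R=\emptyset$, the two
conditions read $|T|<r$ and $|S|<m$, so exactly one holds unless $|T|=r$,
when neither does. Now sum over all pairs, using
$1+\xi+\eta=(1-xy)/((1-x)(1-y))$.
\end{proof}

\section{Halving Pairs in Rank Three}
\label{sec3}

In this section $V$ consists of $n=2j+4$ vectors in $\reals^3$, so that
$V^*$ has rank $2j+1$ and corank $3$. A pair of vectors is \emph{halving}
if the plane it spans has $j+1$ vectors on each side. Equivalently, the two
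antipodal vertices of the arrangement which it defines have level $j+1$.

Fix a point $o$, on none of the planes $v_i^\perp$, of level $j+2$. There
is one on every generic path joining two antipodal points. Color each $v_i$
by the sign of $\langle v_i,o\rangle$. A pair is \emph{pure} if its vectors
have the same color and \emph{mixed} otherwise.

\begin{proposition}
\label{prop:halving}
If $V$ has $\sigma$ pure and $\varphi$ mixed halving pairs, then
\[
2\,g_{j,0}(V^*)=\varphi-\frac n2\qquad\text{and}\qquad
g_{j,0}(V^*)+g_{j,1}(V^*)=\sigma .
\]
\end{proposition}

\begin{proof}
We sort the feasible pairs by an optimal vertex, as in the definition of
Mulmuley's $h$-matrix \cite{Mulmuley}. The objective function is the angle
around $o$.

Let $p$ be a vertex, with zero set $B=\{a,b\}$ and negative set $M$. The
nonzero linear form $\det(o,p,\cdot)$ vanishes at $p$, so it equals
$\mu_a\langle v_a,\cdot\rangle+\mu_b\langle v_b,\cdot\rangle$. It also
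vanishes at $o$. Hence $\mu_a$ and $\mu_b$ are nonzero, and they have
opposite signs exactly when $B$ is pure. Put $D(p)=\{i\in B:\mu_i<0\}$, and
note that $D(-p)=B\backslash D(p)$.

Let $(T,S)$ be feasible with $|S|\le j+1$. The cone $K=K(T,S)$ is pointed.
It contains neither $o$ nor $-o$, since both have level $j+2$. So its image
in the plane $\reals^3/\reals o$ is a pointed cone. No two-dimensional face
of $K$ projects to a ray, because no plane $v_i^\perp$ contains $o$.
Therefore exactly one extreme ray $p$ of $K$ has $\det(o,p,\cdot)\ge0$ on
$K$. A given vertex $p$ plays this role for $(T,S)$ if and only if
\begin{equation}
\label{eq:interval}
D(p)\subseteq T\subseteq B\qquad\text{and}\qquad
M\subseteq S\subseteq[n]\backslash B .
\end{equation}
The sum of $\xi^{|T|}\eta^{|S|}$ over the pairs (\ref{eq:interval}) is
$x^{|D(p)|}y^{|M|}/((1-x)^2(1-y)^{n-2})$. We conclude that
\[
(1-y)F_V\quad\equiv\quad(1-x)\sum_p x^{|D(p)|}y^{{\rm level}(p)}
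\pmod{y^{j+2}} .
\]
In particular, the coefficient of $y^{j+1}$ in $(1-y)F_V$ is
\[
(1-x)\bigl(\varphi(1+x^2)+2\sigma x\bigr)
\quad=\quad\varphi+(2\sigma-\varphi)x+\cdots .
\]

We compute the same coefficient from (\ref{eq:duality}). On the right hand
side of that identity, $y^k$ has coefficient $\binom{k+2}2$ and $xy^k$ has
coefficient $n(k+1)-3\binom{k+2}2$. When $k$ passes from $j$ to $j+1$,
these change by $n/2$ and by $-n/2$, respectively. Since $V^*$ has rank
$2j+1$, we have $g_{j+1,l}(V^*)=-g_{j,l}(V^*)$. By Lemma \ref{lem:F},
\[
\varphi=\frac n2+2\,g_{j,0}(V^*),\qquad\quad
2\sigma-\varphi=-\frac n2+2\,g_{j,1}(V^*).\qedhere
\]
\end{proof}

As an example, let $a_1,\dots,a_5$ be the vertices of a regular pentagon
centered at the origin, and let $V$ consist of the five vectors $(a_i,1)$
and of $(0,0,-1)$. The halving pairs are the five diagonals of the pentagon
and the five pairs containing the last vector. One diagonal and two of the
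other pairs are pure. So $\sigma=3$ and $\varphi=7$, which gives
$g_{1,0}(V^*)=2$ and $g_{1,1}(V^*)=1$. Indeed, $V^*$ is a regular pentagon
together with its center, and (\ref{eq:columns}) reads
$g_{1,1}=(5\cdot1+2)-3\cdot2$.

In the formula $g_{j,1}(V^*)=\sigma-\varphi/2+n/4$, the pentagram of this
example contributes $1-4/2=-1$. Our plan is to produce many more pentagrams
than vectors, while keeping the number of other halving pairs linear.

\section{Lawrence Polytopes and Star Polygons}
\label{sec4}

The Gale diagram of a Lawrence polytope consists of pairs of opposite
vectors; see \cite[\S 3]{SS}. In rank three, such a pair is a line in the
affine plane taken with both orientations. We move the two copies apart, so
that the line becomes a thin slab, and then adjoin a few further vectors.

Fix $w\ge2$ and put $q=2w+1$. Let $\L$ be a set of $L\ge q+2$ lines in
$\reals^2$, in $q$ directions. Suppose that $\alpha$ points lie on $q$
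lines of $\L$, that $\beta$ points lie on exactly $w+2$ lines, and that all
other points lie on at most $w+1$ lines. For $w=2$ this is no restriction.

\begin{proposition}
\label{prop:construction}
Let $j=L+w-1$. There is a simplicial $2j$-polytope whose vertex set $P$
consists of $2j+4$ points in general position and satisfies
\[
g_{j,0}(P)=w\alpha+\beta,\qquad\quad
g_{j,0}(P)+g_{j,1}(P)=L+\alpha+w\beta .
\]
\end{proposition}

We first describe the slabs. Choose coordinates $(p_1,p_2)$ in which no
line of $\L$ is horizontal. List unit normals of the $q$ directions by
increasing angle in $[0,\pi)$, and reverse every second one. The line
spanned by any of the resulting normals has exactly $w$ of the others on
each side. We call them $a_1,\dots,a_q$, in cyclic order, with indices
modulo $q$. A closed linear half-plane contains at most $w+1$ of them, so
any $w+2$ of them positively span $\reals^2$.

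Let $0<\e\ll\delta\ll1$. To the line $\langle a_i,p\rangle=b$ of $\L$ we
associate the two affine functions
\[
\langle a_i,p\rangle-b+\e\qquad\text{and}\qquad
-\langle a_i,p\rangle+b+\delta .
\]
Its \emph{slab} is the closed strip where both are nonnegative. The
\emph{depth} of a point is the number of slabs containing it. At a point of
depth $h$, exactly $L-h$ of the $2L$ functions are negative. We color an
affine function, and its zero line, by the sign of its coefficient of
$p_1$. The two boundary lines of a slab have different colors. A pair of
boundary lines is \emph{critical} if they cross at a point of depth exactly
$w+2$.

\begin{lemma}
\label{lem:slabs}
After a small perturbation of the slabs, no two slabs are parallel, no
three boundary lines are concurrent, and no point has depth greater than
$q$. There are exactly $\alpha+w\beta$ pure and $2w\alpha+2\beta$ mixed
critical pairs.
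\end{lemma}

\begin{proof}
We begin with the unperturbed slabs. For small $\delta$, slabs have a
common point only if their lines do. In particular, all depths are at most
$q$. Let $p$ have depth at least $w+2$, and let $c$ be the common point of
the lines whose slabs contain $p$. Write $p=c+\e p'$. Then
$\langle a_i,p'\rangle\ge-1$ for a positively spanning set of normals, so
$|p'|$ is bounded in terms of the normals alone. Since $\e\ll\delta$, the
second function of each line through $c$ is positive at $p$.

Thus the critical pairs near $c$ can be read off the arrangement of the
lines $\langle a_i,p'\rangle=-1$, where $a_i$ runs over the normals of the
lines through $c$. These lines are tangent to the unit circle, so no three
are concurrent. At the crossing of lines $i$ and $i'$ we have
$\langle a_l,p'\rangle<-1$ if and only if $a_l$ lies strictly inside the
shorter arc between $a_i$ and $a_{i'}$. There are two cases:
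\begin{itemize}
\item If $c$ is on $q$ lines, that arc must contain $w-1$ normals. The
critical pairs are the $q$ edges $\{a_i,a_{i+w}\}$ of a star polygon. The
color classes are cyclic intervals of sizes $w$ and $w+1$. So exactly one
edge is pure, namely the one joining the ends of the longer interval, and
$2w$ are mixed.
\item If $c$ is on $w+2$ lines, the arc must contain none of their normals.
The critical pairs are the $w+2$ pairs of cyclically consecutive normals.
Both colors occur, so two of these pairs are mixed and $w$ are pure.
\end{itemize}

Now treat the slabs one at a time. Rotate the current slab by a small
generic angle and shift its two boundary lines by small generic amounts.
If the move is small enough, it preserves the colors and the general
position already achieved. A crossing of depth at most $w+1$ still has
depth at most $w+1$, because the slabs are closed. A crossing of larger
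depth lies on only two boundary lines, so it keeps its depth. The only new
crossings are with slabs which were parallel to the current one. These
slabs are pairwise disjoint, and the new crossings tend to infinity along
them as the move shrinks. Hence the new crossings have depth $2$. The set
of critical pairs does not change. Neither does the bound on the depth,
since the maximum depth is attained at a crossing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construction}]
Take the slabs of Lemma \ref{lem:slabs}. The points of depth at least two
form a compact set. Translate the picture so that this set lies in
$p_2<0$, and then so that the slabs meet the line $p_2=0$ only where
$p_1>q$. Let $c_1<\dots<c_{2w+2}$ be the odd integers from $-q$ to $q$. For
small $\tau>0$ we adjoin the functions
\[
\lambda_i(p)\quad=\quad p_2+\tau\,(2c_ip_1-c_i^2),
\qquad\quad i=1,\dots,2w+2 .
\]
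Let $V\subset\reals^3$ consist of the coefficient vectors of all
$n=2L+2w+2$ affine functions, so that a point $p$ of the plane corresponds
to $(p,1)$. Our coloring is the one given by $o=(1,0,0)$, and each color is
used $n/2$ times.

A pair is halving if $L+w$ functions are negative at its common zero. We go
through the four kinds of pairs. In each case no third function vanishes
there, so $V$ is in general position.
\begin{itemize}
\item \emph{Boundary lines of different slabs.} All $\lambda_i$ are
negative at their crossing. If its depth is $h$, its level is $L-h+2w+2$.
So the pair is halving exactly when it is critical.
\item \emph{A boundary line and $\lambda_i$.} The crossing has depth $1$
and lies in $p_1>q$, where $\lambda_1<\dots<\lambda_{2w+2}$. Its level is
$(L-1)+(i-1)$, which equals $L+w$ for $i=w+2$. Each slab thus gives one
pure and one mixed halving pair.
\item \emph{$\lambda_i$ and $\lambda_{i'}$, with $i<i'$.} The crossing has
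depth $0$, and there $\lambda_l=\tau(c_l-c_i)(c_{i'}-c_l)$. Its level is
$L+2w+1-(i'-i)$. The halving pairs are the $w+1$ pairs with $i'=i+w+1$, and
they are mixed.
\item \emph{The two boundary lines of one slab.} Their common zero is a
point $(u,0)$ at infinity, with $u$ not horizontal. Every other slab has
one positive and one negative function there, and all $\lambda_i$ have the
same sign. The pair is not halving.
\end{itemize}
Altogether, $\sigma=\alpha+w\beta+L$ and
$\varphi=2w\alpha+2\beta+L+w+1$. Since $n/2=L+w+1$,
Proposition \ref{prop:halving} gives the stated values for $P=V^*$.

It remains to see that $V^*$ is the vertex set of a polytope. A point
$(p,1)$ has level at least $L-q\ge2$, and a nonzero point $(u,0)$ has level
at least $L-1$. A point $(p,-1)$ has level at least $L$, because the two
vectors of a slab add up to a positive multiple of $(0,0,1)$. So no pair
$(\emptyset,S)$ with $|S|\le1$ is feasible for $V$. By
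Proposition \ref{prop:duality}, the configuration $V^*$ lies in an open
half-space and each of its vectors spans an extreme ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We take $w=2$. In the plane $X+Y+Z=0$ let $\L$ consist of the lines on
which $X$, $Y$ or $Z$ is an integer in $[-N,N]$, and of those on which
$X-Y$ or $Y-Z$ is an integer in $[-2N,2N]$. Then $L=14N+5$ and $j=14N+6$.
Any four of the five linear forms include two of $X,Y,Z$. Hence a point on
four or five lines is a lattice point. Those on five lines are the lattice
points of the hexagon $|X|,|Y|,|Z|\le N$, so $\alpha=3N^2+3N+1$.

A point on exactly four lines violates exactly one of the six inequalities
defining the hexagon, and it has $|X-Y|\le2N$ and $|Y-Z|\le2N$. Suppose it
has $Z<-N$, and write $X=N-u$ and $Y=N-v$ with $u,v\ge0$. The conditions
$Z<-N$ and $Y-Z\le2N$ become $u+v\le N-1$ and $u+2v\ge N$. For each $v<N$
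there are $\min(v,N-v)$ solutions $u$, so there are at most $N^2/4$ such
points. Each of $X$, $Y$, $Z$ occurs in $X-Y$ or in $Y-Z$, so the same bound
holds in the other five cases. Therefore $\beta\le\frac32N^2$, and
\[
g_{j,1}(P)\quad=\quad L-\alpha+\beta\quad\le\quad-\tfrac32N^2+11N+4 .
\]
The right hand side is $-4$ for $N=8$ and decreases from there on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By (\ref{eq:columns}) and Proposition \ref{prop:halving}, the difference of
the two sides is $g_{j,0}(P)+g_{j,1}(P)=\sigma\ge0$.

To see that $2$ is optimal we use a generic projection of a
$q$-dimensional grid. Let $u_1,\dots,u_q\in\reals^2$ have algebraically
independent coordinates, and write $[il]=\det(u_i,u_l)$. Let $\L$ consist
of the $qN^{q-1}$ lines in the directions $u_i$ through the $N^q$ grid
points $\sum c_lu_l$, where $c\in[N]^q$ and $N\ge2$. Suppose that three of
these lines are concurrent, say those through $c$, $c'$, $c''$ in the
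directions $u_1$, $u_2$, $u_3$. Then
\[
\sum_{l=1}^q\bigl(c_l[23][1l]+c'_l[31][2l]+c''_l[12][3l]\bigr)\quad=\quad0 .
\]
This is a polynomial identity, and its $q$ summands have different
multidegrees, so each of them vanishes. For $l>3$ we get
$c_l=c'_l=c''_l$, because the Pl\"ucker relation is the only linear
relation among the three products. For $l\le3$ we get $c'_1=c''_1$,
$c_2=c''_2$ and $c_3=c'_3$. So the three lines meet in a grid point. Hence
Proposition \ref{prop:construction} applies with $\alpha=N^q$ and
$\beta=0$, and
\[
\frac{\sum_{p}g_j(P\backslash p)}{g_j(P)}
\quad=\quad2+\frac{L+\alpha}{w\alpha}
\quad=\quad2+\frac1w+\frac{2w+1}{wN}.
\]
This tends to $2$ as $w$ and $N$ grow.
\end{proof}

\begin{corollary}
\label{cor:columns}
For every $m\ge3$ there is a point set in $\reals^{236}$ of corank $m$ with
$g_{118,1}<0$. For every $k\ge2$ and all sufficiently large $m$ there is a
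vector configuration of rank $237$ and corank $m$ with $g_{118,k}<0$.
\end{corollary}

\begin{proof}
Let $P$ be the example of Theorem \ref{thm1} with $N=8$, so that $r=237$
and $n=r+3$. We claim that the vertices of level at most $1$ in its
arrangement lie in an open hemisphere. Otherwise some $h$ of them have a
minimal positive dependence, and they span a space of dimension $h-1$. At
most $r-h+1$ vectors of $P$ are orthogonal to that space. Each of the
others is negative on one of the $h$ vertices. This gives $n\le r+1$, a
contradiction.

The compact set $\Lambda$ of all points of the sphere of level at most $1$
is covered by pointed cones $K(\emptyset,\{i\})$, which are generated by
such vertices. So $\Lambda$ lies in the interior of a simplicial cone
$\Sigma$. Adjoining generic vectors which are positive on $\Lambda$ does
not change $f_P$ modulo $y^2$. By Lemma \ref{lem:F} it does not change
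$g_{118,1}$.

For the second statement, adjoin at least $k+1$ copies of each inner facet
normal of $\Sigma$, and $k-1$ vectors which are negative on
$\Sigma\backslash\{0\}$. The set of points of level at most $k$ is now
$\Lambda$. Perturb the new vectors into general position. By compactness,
the points of level at most $k$ stay in a small neighborhood of $\Lambda$,
where the new vectors have constant signs. The resulting configuration $W$
has $f_W\equiv y^{k-1}f_P$ modulo $y^{k+1}$, and Lemma \ref{lem:F} gives
$g_{118,k}(W)=g_{118,1}(P)$.
\end{proof}

\section{Column Sums of the $g$-Matrix}
\label{sec5}

For Theorem \ref{thm3} we cut the sphere into two affine charts. Let
$\A=(\ell_1,\dots,\ell_n)$ be affine functions on $\reals^d$, with
$n\ge d$, which together with the constant function $1$ are in general
position. A pair $(T,S)$ is \emph{feasible} for $\A$ if the polyhedron
$Q(T,S)$ given by $\ell_i=0$ for $i\in T$ and $\ell_i\ge0$ for $i\notin S$
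is nonempty. Let $E_\A$ be the sum of $\xi^{|T|}\eta^{|S|}$ over these
pairs, and put
\[
\Phi_\A(x,y)\quad=\quad(1-x)^d(1-y)^{n-d-1}E_\A .
\]

\begin{lemma}
\label{lem:affine}
The coefficient of $x^jy^k$ in $\Phi_\A$ is nonnegative if $k\le n-d$.
\end{lemma}

\begin{proof}
If $d=0$ then $\Phi_\A=y^t/(1-y)$, where $t$ is the number of negative
$\ell_i$. If $n=d$ then $\Phi_\A(x,0)=1$. Suppose $n>d\ge1$. Let $\A'$ be
obtained by deleting $\ell_n$, and let $\A''$ be the restriction of $\A'$
to the hyperplane $\ell_n=0$. Let $E^+$ be the part of $E_{\A'}$ coming
from those pairs whose polyhedron is contained in $\ell_n>0$. According to
whether $n$ lies in $T$, in $S$ or in neither, we get
$E_\A=\xi E_{\A''}+\eta E_{\A'}+(E_{\A''}+E^+)$. That is,
\begin{equation}
\label{eq:recursion}
\Phi_\A\quad=\quad\Phi_{\A''}+y\,\Phi_{\A'}+(1-x)^d(1-y)^{n-1-d}E^+ .
\end{equation}

On a polyhedron counted by $E^+$ the function $\ell_n$ is bounded below. By
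general position its minimum is attained at a single point $p$, which is a
vertex of $\A'$ with $\ell_n(p)>0$. For such a vertex, with zero set $B$
and negative set $M$, write
$\ell_n=\ell_n(p)+\sum_{i\in B}\mu_i\ell_i$ and put
$D(p)=\{i\in B:\mu_i<0\}$. The pairs whose minimum is at $p$ are given by
(\ref{eq:interval}), with $[n-1]$ in place of $[n]$. So the last term of
(\ref{eq:recursion}) is the sum of $x^{|D(p)|}y^{|M|}$ over these vertices.
The lemma follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $d=r-1$ and choose a generic linear form $e$ on $\reals^r$. Let $\A_+$
and $\A_-$ be the restrictions of the forms $\langle v_i,\cdot\rangle$ to
the hyperplanes $e=1$ and $e=-1$. Fix $S$ with $|S|\le m$. The feasible
pairs $(T,S)$ for $V$ index the nonzero faces of the pointed cone
$K(\emptyset,S)$. Such a face either meets $e=1$, or is the cone over a
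bounded face of the polyhedron $Q=K(\emptyset,S)\cap\{e=-1\}$, but not both.

If $Q$ is not empty, it is simple and pointed. Take a generic linear
function which tends to $+\infty$ on $Q$, and let $i(p)$ be the number of
descending edges at the vertex $p$. Sorting all faces by their lowest
vertex, and the bounded ones by their highest vertex, we find
\[
(1-x)^d\sum_{\text{all}}\xi^{|T|}=\sum_p x^{i(p)},\qquad
(1-x)^d\sum_{\text{bounded}}\xi^{|T|}=\sum_p x^{d-i(p)} .
\]
Summing over $S$, and using $n-d-1=m$, we obtain
\[
\frac{F_V(x,y)}{1-x}\quad\equiv\quad
\Phi_{\A_+}(x,y)+x^d\,\Phi_{\A_-}(1/x,y)\pmod{y^{m+1}} .
\]
Part (1) now follows from Lemmas \ref{lem:F} and \ref{lem:affine}.

For part (2), let $G=F_C-F_V=\sum g_{j,k}(V\to C)x^jy^k$. By
Proposition \ref{prop:duality},
\[
G(x,y)\quad=\quad F_{V^*}(y,x)-F_{C^*}(y,x).
\]
Since $C^*$ is the Gale dual of a cyclic polytope, this says that
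$g_{j,k}(V\to C)=g_{k,j}(V^*)$. Write
$G/((1-x)(1-y))=\sum c_{j,k}x^jy^k$. Part (1), applied to $V^*$, gives
$c_{j,k}\ge0$ for $j<r/2$. Skew-symmetry gives $c_{j,k}=c_{r-1-j,k}$ for
$j<r$ and $c_{j,k}=0$ for $j\ge r$. So all $c_{j,k}$ are nonnegative.
Substituting $x=(z+y)/(1+z)$ and using (\ref{eq:def}), we get
\[
\frac{f_C(z,y)-f_V(z,y)}{(1-y)^2}\quad=\quad
\sum_{j<r}\sum_k c_{j,k}\,(z+y)^j(1+z)^{r-1-j}y^k .
\]
The coefficient of $z^sy^k$ on the left is the difference of the two sides
in part (2).
\end{proof}

\begin{remark}
The last computation, with one factor $1-y$ less, shows that the
Eckhoff--Linhart--Welzl conjecture would follow if the partial sums
$g_{j,0}+\dots+g_{j,k}$ along the \emph{rows} of every small $g$-matrix
were nonnegative. Theorem \ref{thm2} is one case of this weaker statement,
and shows that it leaves no room to spare. We do not know whether it holds
in general. Nor do we know the least rank in which the small $g$-matrix can
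have a negative entry; it lies between $4$ and $237$.
\end{remark}

\end{document}
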